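\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{A short proof of the noncommutative Boyd interpolation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dirksen's noncommutative Boyd interpolation theorem
for symmetric quasi-Banach function spaces, including its constant. One
Neumann series of dilations produces a majorant of the singular value function
of the input, and one spectral cut shows that the same majorant controls the
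output. No convexity of the space is needed, and the argument applies without
change to Lorentz endpoint estimates. We also correct the statement of the
theorem for midpoint convex maps with self-adjoint values.
\end{abstract}

\maketitle

\section{Introduction}

Boyd's theorem is the standard way to turn two weak type inequalities into an
inequality on a symmetric function space. Its prototype is the theorem of
Marcinkiewicz \cite{Mar39} for Lebesgue spaces. Calder\'on \cite{Cal66} found
an integral operator which dominates, after rearrangement, every operator of
weak types $(p,p)$ and $(q,q)$. Boyd \cite{Boy69} then proved that this
integral operator acts on a symmetric Banach function space $E$ when two
indices $p_E\leq q_E$ lie strictly between $p$ and $q$. Quasi-Banach spaces
were treated by Montgomery-Smith \cite{Mon96}.

The noncommutative theorem is due to Dirksen (\cite{Dir15}, Theorem 4.8). It
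says that a midpoint subconvex map $T$ which sends $L^r(\cM)_+$ into
$L^{r,\infty}(\cN)$ with constant $C_r$, for $r=p,q$, satisfies
\begin{equation}
\label{eqn:intro}
\|Tx\|_{E(\cN)}\leq 2\|\Theta_{p,q}\|\max\{C_p,C_q\}\,\|x\|_{E(\cM)}
\qquad (x\in E(\cM)_+).
\end{equation}
Here $\Theta_{p,q}$ is an explicit operator from functions of one variable to
functions of two variables. Dirksen bounds $\Theta_{p,q}$ on $E$ with the
Aoki-Rolewicz theorem, computes its distribution function, and compares the
result with the distribution function of $Tx$. Part of this work is taken from
\cite{DPP11}. The embedding of $E(\cM)$ into $L^p(\cM)+L^q(\cM)$ is proved
separately and uses the completeness theorem of Kalton and Sukochev
\cite{KaS08}. For the endpoints $L^{p,1}$ and $L^{q,1}$, the appendix of
\cite{Dir15} gives a second proof, along the lines of Calder\'on and Boyd.
The later papers \cite{Dir15b,CaR22} deal with maximal operators, by expanding
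the input in a series of projections.

These proofs first dominate $T$ by a model operator, which then has to be
estimated on $E$. We dominate the input instead. Choose exponents $p_0,q_0$
between $p,q$ and the indices of $E$, and let
$w(s)=\max\{s^{-1/p_0},s^{-1/q_0}\}$. A Neumann series gives a function $g$
with $\|g\|_E\lesssim\|x\|_{E(\cM)}$ such that, for almost every $t$,
$$\mu_s(x)\leq g(t)\,w(s/t)\qquad (s>0).$$
The part of $w$ above height $1$ is in $L^p$ and the remaining part is in
$L^q$. Cutting $x$ at height $g(t)$ therefore gives
$\mu_t(Tx)\lesssim g(t)$, and $T$ is bounded. This argument uses no model
operator, no Hardy inequality, no renorming of $E$ and no completeness of
$E(\cM)$. It shows along the way that $x$ is in the domain of $T$, and it
covers Lebesgue and Lorentz endpoints at once. The operator $\Theta_{p,q}$
appears only afterwards, to put the constant in the form (\ref{eqn:intro}).
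Its boundedness then needs no separate proof, since it is a special case of
the theorem.

The ingredients have precedents. The existence of $g$ amounts to the
boundedness of two supremum operators. This is \cite{Mon96}, Theorem 2(iii)
and (iv), where it is deduced from estimates for integral Hardy operators, for
spaces with the Fatou property or an order continuous quasi-norm. For the role
of supremum operators in weak type interpolation, see \cite{MuO17} and the
references given there. Building a majorant from the iterates of a positive
operator is Rubio de Francia's device \cite{Rub84}, which we apply to a sum of
two dilations. The spectral cut is the one used in \cite{Dir15}, and our
derivation of the constant in (\ref{eqn:intro}) is a condensed form of
Dirksen's computation. Our contribution is the short route through these
ideas, not a new interpolation inequality.

One clause of \cite{Dir15}, Theorem 4.8, needs a correction. The estimate is
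also asserted there for midpoint convex maps with self-adjoint values. For such
maps it holds for the positive part of $Tx$, and hence for $Tx$ when
$Tx\geq0$, but it can fail for $Tx$ in general. See
Remark~\ref{rem:counter}.

Sections~\ref{sec:spaces} and \ref{sec:major} concern functions only.
Operator algebras enter in Section~\ref{sec:NC}.

\section{Symmetric quasi-Banach function spaces}
\label{sec:spaces}

For a measurable function $f$ we write $d(v;f)$ for the measure of
$\{|f|>v\}$, and
\begin{equation}
\label{eqn:mu}
\mu_t(f)=\inf\{v>0 \ : \ d(v;f)\leq t\}\qquad (t>0)
\end{equation}
for its decreasing rearrangement. A \emph{symmetric quasi-Banach function
space} is a nonzero complete quasi-normed space $E$ of a.e.\ finite measurable
functions on $\R_+$ with the following property: if $g\in E$ and
$\mu(f)\leq\mu(g)$, then $f\in E$ and $\|f\|_E\leq\|g\|_E$. We fix $K\geq1$
with $\|f+g\|_E\leq K(\|f\|_E+\|g\|_E)$. By induction,
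\begin{equation}
\label{eqn:quasi}
\|f_1+\dots+f_n\|_E\leq\sum_{j=1}^nK^j\|f_j\|_E .
\end{equation}
The positive cone of $E$ is closed, because $|f-|f||\leq2|f-h|$ whenever
$h\geq0$.

The dilations $D_af(t)=f(at)$ are bounded on $E$. Indeed, $\|D_a\|\leq1$ for
$a\geq1$, and $\|D_{1/2}\|\leq2K$ since $D_{1/2}f$ is equimeasurable with the
sum of two disjoint copies of $f$. The \emph{Boyd indices} $p_E\leq q_E$ are
given by
$$\frac1{p_E}=\lim_{a\to\infty}\frac{\log\|D_{1/a}\|}{\log a},\qquad
\frac1{q_E}=-\lim_{a\to\infty}\frac{\log\|D_a\|}{\log a}.$$
We use them only through the following immediate consequence: if $0<p_0<p_E$
and $q_E<q_0<\infty$, then
\begin{equation}
\label{eqn:small}
a^{-1/p_0}\|D_{1/a}\|\to0\quad\text{and}\quad a^{1/q_0}\|D_a\|\to0
\qquad (a\to\infty).
\end{equation}
Throughout, $1/\infty=0$.

\section{Domination by dilates of one function}
\label{sec:major}

The next lemma is the only place where the Boyd indices and the completeness
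of $E$ are used.

\begin{lemma}
\label{lem:major}
Let $E$ be a symmetric quasi-Banach function space on $\R_+$. Let
$0<p_0<p_E$, let $q_0>q_E$ or $q_0=\infty$, and put
$$w(s)=\max\{s^{-1/p_0},s^{-1/q_0}\}.$$
There is a constant $c$ such that for every decreasing $f\in E_+$ there is
$g\in E_+$ with $\|g\|_E\leq c\|f\|_E$ and, for almost every $t>0$,
\begin{equation}
\label{eqn:major}
f(st)\leq g(t)\,w(s)\qquad\text{for all } s>0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the positive operator
$$A=a^{-1/p_0}D_{1/a}+a^{1/q_0}D_a,$$
without the second term if $q_0=\infty$. By (\ref{eqn:small}) we can fix
$a>1$ with $\|A\|\leq1/(2K)$. By (\ref{eqn:quasi}) the series
$h=\sum_{n\geq0}A^nf$ then converges in $E$. From $h=f+Ah$ we get
$\|h\|_E\leq K\|f\|_E+\frac12\|h\|_E$, so $\|h\|_E\leq2K\|f\|_E$.

All terms of the series are positive, so $h\geq A^nf$ for every $n\geq0$.
Keeping only the $n$-th power of one summand of $A$, we find for almost every
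$t$ that
$$f(a^nt)\leq w(a^n)\,h(t)\qquad (n\in\Z).$$
(If $q_0=\infty$ and $n>0$, this is just $f(a^nt)\leq f(t)\leq h(t)$.) For
$a^n\leq s<a^{n+1}$ we have $f(st)\leq f(a^nt)$ and
$w(a^n)\leq a^{1/p_0}w(s)$. Thus $g=a^{1/p_0}h$ satisfies (\ref{eqn:major}).
\end{proof}

\section{The noncommutative Boyd interpolation theorem}
\label{sec:NC}

Let $\cM$ and $\cN$ be von Neumann algebras with normal, semi-finite, faithful
traces $\tau$ and $\sigma$, and let $S(\tau)$ and $S(\sigma)$ be their
algebras of measurable operators. For $x\in S(\tau)$ let $e^{|x|}$ be the
spectral measure of $|x|$, put $d(v;x)=\tau(e^{|x|}(v,\infty))$, and define
$\mu(x)$ by (\ref{eqn:mu}). This function is decreasing and right continuous.
Moreover, $\mu_t(x)\leq v$ if and only if $d(v;x)\leq t$, so $x$ and $\mu(x)$
have the same distribution function. We need three standard inequalities
(\cite{FaK86}, Lemma 2.5). For $x,y\in S(\tau)$ and $u\in\cM$,
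\begin{equation}
\label{eqn:FK}
\begin{gathered}
\mu_{s+t}(x+y)\leq\mu_s(x)+\mu_t(y),\qquad \mu(u^*xu)\leq\|u\|^2\mu(x),\\
\mu(x)\leq\mu(y)\quad\text{if } 0\leq x\leq y.
\end{gathered}
\end{equation}
We write $E(\cM)$ for the set of $x\in S(\tau)$ with $\mu(x)\in E$, and
$\|x\|_{E(\cM)}=\|\mu(x)\|_E$. In particular $\|x\|_r^r=\tau(|x|^r)$ for
$r<\infty$, and $\|x\|_{r,\infty}=\sup_{t>0}t^{1/r}\mu_t(x)$. For a
projection $e$ we set $e^\perp=1-e$.

The following notions are those of \cite{Dir15}, Definition 4.6.

\begin{definition}
Let $T$ be a map from a convex subset of $S(\tau)$ into $S(\sigma)$. It is
\emph{midpoint subconvex} if for all $x,y$ in its domain there are partial
isometries $u_1,u_2\in\cN$ with
$$|T(\tfrac{x+y}2)|\leq\tfrac12u_1^*|Tx|u_1+\tfrac12u_2^*|Ty|u_2 .$$
It is \emph{midpoint convex} if its values are self-adjoint and
$T(\frac{x+y}2)\leq\frac12Tx+\frac12Ty$ for all such $x,y$.
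\end{definition}

To state the constant, put
$$\theta(u)=\min\{u^{-1/p},u^{-1/q}\},\qquad
\Theta_{p,q}h(s,u)=h(s)\theta(u)\qquad (s,u>0),$$
and let $\|\Theta_{p,q}\|$ be the supremum of $\|\mu(\Theta_{p,q}h)\|_E$ over
the unit ball of $E$.

\begin{theorem}
\label{thm:main}
Let $0<p<q\leq\infty$, and let $E$ be a symmetric quasi-Banach function space
on $\R_+$ with $p<p_E$ and, if $q<\infty$, with $q_E<q$. Let
$T:L^p(\cM)_++L^q(\cM)_+\to S(\sigma)$ be midpoint subconvex and satisfy
\begin{equation}
\label{eqn:weak}
\|Tx\|_{r,\infty}\leq C_r\|x\|_r\qquad (x\in L^r(\cM)_+,\ r=p,q).
\end{equation}
Put $C=\max\{C_p,C_q\}$. Then the following hold for all $x\in E(\cM)_+$.
\begin{enumerate}
\item $x$ lies in the domain of $T$, $Tx\in E(\cN)$, and
$\|Tx\|_{E(\cN)}\lesssim_{p,q,E}C\|x\|_{E(\cM)}$.
\item More precisely, $\|\Theta_{p,q}\|<\infty$ and
$\|Tx\|_{E(\cN)}\leq2\|\Theta_{p,q}\|\,C\,\|x\|_{E(\cM)}$.
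\end{enumerate}
If $T$ is midpoint convex instead of midpoint subconvex, the same holds with
the positive part $(Tx)_+$ in place of $Tx$.
\end{theorem}

\begin{proof}
Let $x\in E(\cM)_+$ and $f=\mu(x)$. For a height $v\geq0$ put
$e=e^x(v,\infty)$. Suppose that $xe\in L^p(\cM)$ and $xe^\perp\in L^q(\cM)$.
Then $x$ is the midpoint of $2xe$ and $2xe^\perp$, which lie in the domain of
$T$. Subconvexity, (\ref{eqn:FK}) and (\ref{eqn:weak}) give, for all
$t_1,t_2>0$,
\begin{equation}
\label{eqn:cut}
\begin{split}
\mu_{t_1+t_2}(Tx)
&\leq\tfrac12\mu_{t_1}(T(2xe))+\tfrac12\mu_{t_2}(T(2xe^\perp))\\
&\leq C\big(t_1^{-1/p}\|xe\|_p+t_2^{-1/q}\|xe^\perp\|_q\big).
\end{split}
\end{equation}

(a) Fix $p<p_0<p_E$ and $q_E<q_0<q$, or $q_0=\infty$ if $q=\infty$. Let $w$
and $g$ be as in Lemma~\ref{lem:major}. By the choice of the exponents,
$$w_1=w\chi_{(0,1)}\in L^p,\qquad w_2=\min\{w,1\}\in L^q .$$
Take any $t$ for which (\ref{eqn:major}) holds, and cut at height $v=g(t)$.
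Since $f(t)\leq v$, we have $\tau(e)\leq t$, so $\mu(xe)\leq f\chi_{(0,t)}$.
Also $\mu(xe^\perp)\leq\min\{f,v\}$. By (\ref{eqn:major}),
$$\mu_s(xe)\leq g(t)\,w_1(s/t),\qquad
\mu_s(xe^\perp)\leq g(t)\,w_2(s/t)\qquad (s>0),$$
and therefore
$$\|xe\|_p\leq t^{1/p}g(t)\|w_1\|_p,\qquad
\|xe^\perp\|_q\leq t^{1/q}g(t)\|w_2\|_q .$$
So $x$ lies in the domain of $T$, and (\ref{eqn:cut}) with $t_1=t_2=t/2$
gives
$$\mu_t(Tx)\leq C\big(2^{1/p}\|w_1\|_p+2^{1/q}\|w_2\|_q\big)\,g(t).$$
This holds for almost every $t$, and $\|g\|_E\leq c\|x\|_{E(\cM)}$. This
proves (a).

(b) Let $\varphi(\lambda)=\lambda^p$ for $\lambda>1$ and
$\varphi(\lambda)=\lambda^q$ for $0\leq\lambda\leq1$, the latter being read as
$0$ if $q=\infty$. Then $\lambda\theta(u)>1$ exactly when
$u<\varphi(\lambda)$. Hence, for $h\geq0$ and $v>0$,
\begin{equation}
\label{eqn:dist}
d(v;\Theta_{p,q}h)=\int_0^\infty\varphi(h(s)/v)\,ds .
\end{equation}
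We have $\varphi(\lambda)\leq\lambda^r$ for finite $r\in\{p,q\}$, and
$\theta\leq1$ if $q=\infty$. So the positive linear map $\Theta_{p,q}$
satisfies (\ref{eqn:weak}) with $\cM=L^\infty(\R_+)$,
$\cN=L^\infty(\R_+^2)$ and constants $1$. By (a),
$\|\Theta_{p,q}\|<\infty$.

Now let $t>0$ and cut $x$ at a height $v>\mu_t(\Theta_{p,q}f)$. Put
$s_1=\|xe/v\|_p^p$ and $s_2=\|xe^\perp/v\|_q^q$, with $s_2=0$ if $q=\infty$.
The sets $\{\varphi>u\}$ are open half-lines, so $\varphi(x/v)$ and
$\varphi(f/v)$ have the same distribution function. By (\ref{eqn:dist}),
$$s_1+s_2=\tau(\varphi(x/v))=d(v;\Theta_{p,q}f)\leq t .$$
If $t_i=s_i+\varepsilon$ with $\varepsilon>0$, each of the two terms in the
bracket in (\ref{eqn:cut}) is at most $v$. Thus
$\mu_{t+2\varepsilon}(Tx)\leq2Cv$. Letting $\varepsilon\downarrow0$ and
$v\downarrow\mu_t(\Theta_{p,q}f)$, we obtain
$\mu(Tx)\leq2C\mu(\Theta_{p,q}f)$, and (b) follows.

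Finally, let $T$ be midpoint convex, and let $u$ be the support projection of
$T(\frac{x+y}2)_+$. Then
$$T(\tfrac{x+y}2)_+=u\,T(\tfrac{x+y}2)\,u
\leq\tfrac12u(Tx)_+u+\tfrac12u(Ty)_+u .$$
So $x\mapsto(Tx)_+$ is midpoint subconvex. It satisfies (\ref{eqn:weak})
because $(Tx)_+\leq|Tx|$, and (a) and (b) apply to it.
\end{proof}

\begin{remark}
\label{rem:counter}
In the last assertion, $(Tx)_+$ cannot be replaced by $Tx$. Take
$\cM=L^\infty(\R_+)$, $\cN=\C$, $p=1$, $q=\infty$ and $E=L^2$. For
$x\in L^1_++L^\infty_+$ put $Tx=0$ if $x\in L^1\cup L^\infty$, and $Tx=-1$
otherwise. Then (\ref{eqn:weak}) is trivial. If $x,y\geq0$ and one of them is
outside $L^1\cup L^\infty$, then so is $(x+y)/2$. Hence $T$ is midpoint
convex. But $x(t)=\min\{t^{-1/4},t^{-1}\}$ is in $L^2$, and
$T(\varepsilon x)=-1$ for every $\varepsilon>0$.
\end{remark}

\begin{remark}
\label{rem:Lorentz}
For every $0<\rho\leq\infty$ we have $w_1\in L^{p,\rho}$ and
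$w_2\in L^{q,\rho}$, where $L^{\infty,\rho}$ is read as $L^\infty$. These
Lorentz quasi-norms scale under dilation like those of $L^p$ and $L^q$. So the
proof of (a) remains valid, word for word, if $L^r$ is replaced by
$L^{r,\rho}$ in the domain of $T$ and on the right of (\ref{eqn:weak}). For
$\rho=1$ this gives the boundedness assertion of \cite{Dir15}, Theorem A.3.
\end{remark}

\begin{remark}
In \cite{Dir15} the space $E$ is also assumed to be $s$-convex for some $s>0$,
so that $E(\cM)$ is a quasi-Banach space by \cite{KaS08}. That assumption is
now known to be unnecessary for completeness \cite{Suk14}. The proof above
uses neither result.
\end{remark}

\subsection{Interpolation of $l^1$-valued inequalities}

The estimates for $Tx$ used nothing about it except (\ref{eqn:cut}). We can
therefore also recover the estimate of \cite{Dir15}, Theorem 4.11, which
underlies the dual Doob inequality in symmetric spaces. We state it for finite
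sums. As in the proof given there, positivity of the maps is taken to include
preservation of order.

\begin{corollary}
Let $p,q,E$ be as in Theorem~\ref{thm:main}. Let
$T_1,\dots,T_n:L^p(\cM)_++L^q(\cM)_+\to S(\sigma)_+$ be order preserving and
midpoint convex, and suppose that
$$\Big\|\sum_kT_kx_k\Big\|_{r,\infty}\leq C\Big\|\sum_kx_k\Big\|_r
\qquad (x_k\in L^r(\cM)_+,\ r=p,q).$$
If $x_1,\dots,x_n\geq0$ and $x=\sum_kx_k\in E(\cM)$, then
$$\Big\|\sum_kT_kx_k\Big\|_{E(\cN)}\leq4\|\Theta_{p,q}\|\,C\,\|x\|_{E(\cM)} .$$
\end{corollary}

\begin{proof}
Each $x_k$ is in $E(\cM)_+$, hence in the domain of $T_k$. Let $e$ be as in
(\ref{eqn:cut}) and put $u=e-e^\perp$. Since
$x_k\leq x_k+ux_ku=2ex_ke+2e^\perp x_ke^\perp$, we have
$$\sum_kT_kx_k\leq\tfrac12\sum_kT_k(4ex_ke)
+\tfrac12\sum_kT_k(4e^\perp x_ke^\perp).$$
Moreover $\sum_kex_ke=xe$ and $\sum_ke^\perp x_ke^\perp=xe^\perp$. Hence the
bound (\ref{eqn:cut}) holds with $\sum_kT_kx_k$ in place of $Tx$ and $2C$ in
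place of $C$. The proof of Theorem~\ref{thm:main}(b) now gives the result.
\end{proof}

\end{document}
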